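\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\tilde{\mathcal{O}}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\Grow}{\textup{\texttt{Grow}}}

\begin{document}

\title{Simpler approximation algorithms for shortest cycles\\ on weighted graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{girth} of an undirected graph with $n$ vertices, $m$ edges and non negative
edge-weights is the least weight of a cycle.
Ducoffe ({\it ICALP'19}) proved that, for weights in $\{1,\ldots,M\}$, a cycle of weight
at most twice the girth can be found deterministically in time $\tO(n^{5/3}\polylog M+m)$.
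We give a short, self-contained proof of this theorem.
\begin{itemize}
\item The algorithm uses one search procedure and a greedy hitting set.
Its analysis never refers to distances in the graph: it only asks whether a shortest
cycle has one edge, or more than one, outside a certain small tree.
It gives the factor $2$ in time $\tO(n^{5/3}+m)$ for all non negative real weights,
so no separate argument is needed for unbounded weights.
\item If the adjacency lists are sorted, then leaving out one step gives a deterministic
$4$-approximation in time $\tO(n^{3/2})$.
\end{itemize}
Together, these two statements imply all three main theorems of the original preprint.
\end{abstract}

\section{Introduction}\label{sec:intro}

The {\sc Girth} problem asks for a cycle of minimum weight in an undirected graph.
It is a standard problem of fine-grained complexity, where its exact version is known to be
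equivalent to all-pairs shortest paths under subcubic reductions~\cite{WiW10}.
On weighted graphs, the first approximation algorithms took quadratic
time~\cite{LiL09,RoT13}.
Ducoffe~\cite{Duc} went below this bound with a deterministic $2$-approximation in time
$\tO(n^{5/3}\polylog M+m)$ for weights in $\{1,\ldots,M\}$.
The factor $2$ has recently been extended to real weights, first with
randomization~\cite{KRV26} and then without~\cite{Kad26}.
Each of these proofs combines several shortest-path subroutines, and so one may ask:
\begin{center}\it
How little is needed in order to prove Ducoffe's theorem?
\end{center}
We show that one search procedure, and two inequalities about it, are enough.

\subsection{Our contributions}\label{sec:contributions}

Our main contribution is a new proof of the following statement.

\begin{restatable}{theorem}{mainTwo}\label{thm:two}
Given $G=(V,E,w)$ with non negative real edge-weights, a cycle of weight at most twice
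the girth can be found deterministically in time $\cO(n^{5/3}\log^2 n+m\log n)$.
\end{restatable}

This contains the main result of~\cite[Theorem~1]{Duc}, as well as its
$(2+\varepsilon)$-approximate version for real weights~\cite[Theorem~2]{Duc}.
The statement is not new: Kadria~\cite{Kad26} proves it with $\log n$ in place of $\log^2 n$.

We keep Ducoffe's plan, which is to explore about $n^{1/3}$ vertices around every vertex,
and then to search further from a set that hits all the explored regions.
What changes is how the plan is carried out and justified.
Each region is a tree, obtained by interrupting the very search that is later run from the
hitting set. Consider a shortest cycle through the root of such a tree.
If it has \emph{one} edge outside the tree, then we find it by trying all pairs of tree vertices.
If it has \emph{two or more}, then it splits into two paths that both escape the tree.
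Each of these paths outweighs every path from the root within the tree, and it follows that the search
from \emph{any} vertex of the tree returns a $2$-approximation.

This argument makes the following parts of the earlier proofs unnecessary.
\begin{itemize}
\item For integer weights, \cite{Duc} uses a nearest-set algorithm, builds induced subgraphs,
and runs the threshold search of~\cite{LiL09} inside a binary search.
Its analysis goes through a uniqueness lemma for short paths and two bounds on the threshold.
For real weights it adds a five-step polynomial-factor approximation, which calls the
algorithm of~\cite{RoT13}.
\item The randomized algorithm of~\cite{KRV26} computes shortest and second shortest paths in
induced subgraphs, runs cluster searches, and ends with a pass over all the edges.
Its derandomization~\cite{Kad26} relies on a selection schedule of Yan~\cite{Yan25} and on
truncated clusters. These two papers prove a whole trade-off, which we do not, and part of their
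machinery serves only that purpose.
\end{itemize}
Our proof calls no outside result beyond sorting, binary search and heaps.

The same lemmas handle dense graphs, where we may not have the time to read all the edges.

\begin{restatable}{theorem}{mainFour}\label{thm:four}
Given $G=(V,E,w)$ with non negative real edge-weights and sorted adjacency lists, a cycle of
weight at most four times the girth can be found deterministically in time
$\cO(n^{3/2}\log^2 n)$.
\end{restatable}

This implies every item of~\cite[Theorem~3]{Duc}, where the exponent is $5/3$.
For bounded integer weights, the exponent $3/2$ was already obtained in~\cite{KRSVZ22}.

\subsection{Related work}\label{sec:related}

\paragraph{Approximation algorithms.}
Stopping a search at the first cycle it meets goes back to Itai and Rodeh~\cite{ItR78}.
Lingas and Lundell~\cite{LiL09} adapted this to integer weights, with factor $2$, and
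Roditty and Tov~\cite{RoT13} reached the factor $4/3$, in both cases in near-quadratic time.
For unweighted graphs, the factor $2$ in time $\tO(n^{5/3})$ is due to Roditty and
Vassilevska Williams~\cite{RoV12}.
For real weights, the factor $2k/3$ in time $\tO(n^{1+2/k}+m)$ is now known for every fixed
integer $k\geq 2$~\cite{KRSVZ23,KRV26,Kad26}. Theorem~\ref{thm:two} is the case $k=3$.

\paragraph{Lazy searches.}
Our search procedure is Spira's lazy version of Dijkstra's algorithm~\cite{Spi73}, stopped at the
first cycle. It was brought to the {\sc Girth} problem by Kadria, Roditty, Sidford,
Vassilevska Williams and Zwick~\cite{KRSVZ23}: it is their \texttt{ClusterOrCycle} without the
clusters, and we estimate the weight of a cycle closed in a tree as they do.
Kadria, Roditty and Vassilevska Williams~\cite{KRV26} were the first to combine that search with
Ducoffe's plan. Their paper and~\cite{Duc} are the closest to ours.
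In particular, our Lemma~\ref{lem:close} plays the role of~\cite[Corollary~2]{Duc}.

\paragraph{Hitting sets.}
The greedy rule is classical~\cite{Joh74,Lov75}. So is the idea of hitting a small neighbourhood of
every vertex, which underlies much of the work on approximate distances~\cite{ACIM99,ThZ05}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes the notation and recalls the greedy rule.
Theorem~\ref{thm:two} is proved in Section~\ref{sec:main}, and Theorem~\ref{thm:four} in
Section~\ref{sec:dense}. Section~\ref{sec:open} lists some questions.

\section{Preliminaries}\label{sec:prelim}

As in~\cite{Duc}, the graph $G=(V,E,w)$ is finite, simple and connected.
We assume that it has a cycle.
Weights are non negative, and the weight of a walk counts its edges with multiplicity.
We only add and compare weights, at unit cost. (For weights in $\{1,\ldots,M\}$, all the sums we form are
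integers below $2nM$.) The notation $\tO$ hides powers of $\log n$.
An adjacency list is \emph{sorted} if it is arranged by non decreasing weight, and \emph{ordered}
if it is arranged by name of the neighbour.
Both versions of all the lists can be stored in arrays in time $\cO(m\log n)$.

Let $T$ be a rooted subtree of $G$.
We write $d_T(u)$ for the weight of the path in $T$ from the root to $u$.
A walk \emph{escapes} $T$ if it uses an edge that is not in $T$.
A \emph{chord} of $T$ is an edge $xy\notin E(T)$ with both ends in $V(T)$.
Together with the $xy$-path of $T$, it \emph{closes} a cycle of weight at most
\[
\ell_T(xy) := d_T(x)+w_{xy}+d_T(y).
\]

\subsection{The greedy rule}

\begin{lemma}[folklore]\label{lem:greedy}
Given at most $n$ subsets of $V$, each of size $r\geq 1$, a set $S$ of at most
$\lceil (n/r)\ln n\rceil$ vertices that meets all of them can be computed in time $\cO(nr+n|S|)$.
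\end{lemma}

\begin{proof}
While some sets are not hit, add to $S$ a vertex that lies in the largest number of them.
By averaging, it lies in at least a fraction $r/n$ of them.
After $q=\lceil (n/r)\ln n\rceil$ rounds, at most $n(1-r/n)^q<1$ sets remain.
For each vertex, store the sets that contain it, and a counter of those not yet hit.
A round finds the largest counter in time $\cO(n)$, and all the updates together cost $\cO(nr)$.
\end{proof}

\section{Case of graphs with arbitrary weights}\label{sec:main}

We first study the search procedure (Section~\ref{sec:grow}), then the algorithm built on it
(Section~\ref{sec:algo}).

\subsection{Growing a tree until it closes a cycle}\label{sec:grow}

A \emph{candidate} for a rooted subtree $T$ is a pair $(x,y)$ with $x\in V(T)$ and
$xy\in E\setminus E(T)$. Its \emph{key} is $d_T(x)+w_{xy}$.
There is always a candidate, because $G$ is connected and is not a tree.
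Let $t(T)$ be the minimum key.

\begin{quote}
\textbf{Procedure} $\Grow(s)$.
Start from the tree $T$ reduced to the root $s$, and repeatedly pick a candidate $(x,y)$ of minimum key.
If $y\notin V(T)$, add $y$ and $xy$ to $T$.
Otherwise, stop and return the cycle $C_s$ closed by the chord $xy$.
\end{quote}

The procedure stops after at most $n$ steps.
By a \emph{tree of} $\Grow(s)$ we mean any of the successive values of $T$.

\begin{lemma}\label{lem:time}
With sorted adjacency lists, the first $k$ steps of $\Grow(s)$ take time $\cO(k\log n)$.
\end{lemma}

\begin{proof}
Every $x\in V(T)$ keeps a pointer to the first edge of its sorted list that is not in $T$, if any,
and a heap holds the corresponding candidates.
Adding $xy$ to $T$ only affects the pointers of $x$ and $y$, so a step needs $\cO(1)$ heap operations.
Pointers only move forward, and only past tree edges, hence at most $2k$ times in all.
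Parents and values $d_T$ are kept in arrays, which are allocated once and cleaned after each call
in time $\cO(k)$. The cycle is read from the parents in time $\cO(k)$.
\end{proof}

The next two inequalities are all that we need to know about the trees.

\begin{lemma}\label{lem:sandwich}
Let $T$ be a tree of $\Grow(s)$. Then:
\begin{enumerate}
\item[\textup{(a)}] $d_T(u)\leq t(T)$ for every $u\in V(T)$;
\item[\textup{(b)}] every walk from $s$ that escapes $T$ has weight at least $t(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) When a vertex $y$ is added, $d_T(y)$ is the minimum key of that moment.
The new candidates all start at $y$, so their keys are at least $d_T(y)$.
Thus the minimum key never decreases, and (a) follows.

(b) Let $xy$ be the first edge of the walk that is not in $T$, traversed from $x$.
Before it, the walk goes from $s$ to $x$ within $T$.
So the walk has weight at least $d_T(x)+w_{xy}\geq t(T)$.
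\end{proof}

\begin{corollary}\label{cor:cover}
If some walks from $s$, each of weight at most $L$, together use all the edges of a cycle,
then $w(C_s)\leq 2L$.
\end{corollary}

\begin{proof}
Let $T$ be the last tree of $\Grow(s)$, and $(x,y)$ the last candidate picked.
As $T$ has no cycle, one of the walks escapes it, so $t(T)\leq L$ by (b).
By (a), $w(C_s)\leq \ell_T(xy)=t(T)+d_T(y)\leq 2t(T)$.
\end{proof}

We now come to the heart of the proof.

\begin{lemma}\label{lem:close}
Let $T$ be a tree of $\Grow(v)$, and let $C$ be a cycle through $v$ with at least two edges
outside $T$. Then $w(C_s)\leq 2w(C)$ for every $s\in V(T)$.
\end{lemma}

\begin{center}
\begin{tikzpicture}[scale=.8]
\fill[black!8] (0,0) circle (1.5);
\draw[thick] (2,0) ellipse (2 and .8);
\draw[thick,dashed] (-1.2,0) -- (0,0);
\fill (0,0) circle (2.5pt) node[right] {$v$};
\fill (4,0) circle (2.5pt) node[right] {$z$};
\fill (-1.2,0) circle (2.5pt) node[above] {$s$};
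\node at (-.6,-.35) {$R$};
\node at (2.4,1.15) {$P_1$};
\node at (2.4,-1.15) {$P_2$};
\node at (-.3,1) {$T$};
\end{tikzpicture}
\end{center}

\begin{proof}
Go around $C$ from $v$, and let $z$ be the vertex reached just after the first edge outside $T$.
Since another such edge is still to come, $z$ splits $C$ into two $vz$-paths $P_1,P_2$ that both
escape $T$. Let $R$ be the $sv$-path of $T$. By Lemma~\ref{lem:sandwich},
\[
w(R)\;\leq\; t(T)\;\leq\; \min\{w(P_1),w(P_2)\}.
\]
Hence the two walks $RP_1$ and $RP_2$ each have weight at most $w(P_1)+w(P_2)=w(C)$.
They start at $s$ and together use all the edges of $C$, so Corollary~\ref{cor:cover} applies.
\end{proof}

\subsection{The $2$-approximation}\label{sec:algo}

\mainTwo*

\begin{proof}
Compute the sorted and the ordered adjacency lists, and let $r=\lceil n^{1/3}\rceil$.
The algorithm returns a lightest cycle among those recorded below.
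\begin{enumerate}
\item For every $v\in V$, run $\Grow(v)$ until it stops or its tree has $r$ vertices.
Call this tree $T_v$. If the procedure stopped, record $C_v$.
\item For every $v\in V$, find a chord of $T_v$ that minimizes $\ell_{T_v}$, if there is a chord,
and record the cycle it closes.
\item Use Lemma~\ref{lem:greedy} to find a set $S$ that meets every $T_v$ with $r$ vertices.
For every $s\in S$, run $\Grow(s)$ until it stops, and record $C_s$.
\end{enumerate}

\emph{Running time.}
The lists cost $\cO(m\log n)$. By Lemma~\ref{lem:time}, Step~1 costs $\cO(nr\log n)$.
In Step~2 we look up every pair of vertices of $T_v$ in the ordered lists by binary search,
for a total of $\cO(nr^2\log n)$.
By Lemmas~\ref{lem:greedy} and~\ref{lem:time}, Step~3 costs $\cO(nr+(n^2/r)\log^2 n)$.
The sum is within the stated bound.

\emph{Approximation factor.}
Observe that
\begin{equation}\label{eq:hit}
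\text{every tree $T_v$ contains a vertex $s$ for which $C_s$ is recorded.}
\end{equation}
Indeed, take $s=v$ if $\Grow(v)$ stopped in Step~1, and $s\in S\cap V(T_v)$ otherwise.
Now let $C$ be a shortest cycle and $v$ any of its vertices. Some edge of $C$ is outside $T_v$.
\begin{itemize}
\item Suppose that there is exactly one such edge $xy$.
Then $C-xy$ is a path of $T_v$ that contains the root.
So $xy$ is a chord with $\ell_{T_v}(xy)=w(C)$, and Step~2 records a cycle of weight at most $w(C)$.
\item Suppose that there are at least two.
By~\eqref{eq:hit} and Lemma~\ref{lem:close}, a cycle of weight at most $2w(C)$ is recorded. \qedhere
\end{itemize}
\end{proof}

\section{A faster algorithm for sorted adjacency lists}\label{sec:dense}

Once the lists are sorted, only Step~2 needs the ordered lists. We can drop it at the price of a factor two.

\mainFour*

\begin{proof}
Run Steps~1 and~3 only, with $r=\lceil\sqrt n\,\rceil$.
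This takes time $\cO(nr\log n+(n^2/r)\log^2 n)$, and~\eqref{eq:hit} still holds.
Let $C$ be a shortest cycle, $v$ one of its vertices, and $s\in V(T_v)$ as in~\eqref{eq:hit}.
The walk that goes once around $C$ from $v$ escapes $T_v$.
By Lemma~\ref{lem:sandwich}, the $sv$-path of $T_v$ thus has weight at most $t(T_v)\leq w(C)$.
This path followed by $C$ is a walk from $s$ of weight at most $2w(C)$ that uses all the edges of $C$.
Corollary~\ref{cor:cover} gives $w(C_s)\leq 4w(C)$.
\end{proof}

\section{Open problems}\label{sec:open}

Is there an equally short proof of the whole trade-off of~\cite{KRSVZ23,KRV26,Kad26}?
The obvious iteration of Lemma~\ref{lem:close}, with larger and larger trees, doubles the bound on the weight
of the walks at each level, whereas the trade-off allows only an additive loss.
Our proof also leaves two older questions untouched: whether the exponent $5/3$ can be lowered for
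the factor $2$, and whether a factor below $2$ is possible in subquadratic time.
Roditty and Vassilevska Williams~\cite{RoV12} conjectured that the latter is impossible.

\begin{thebibliography}{99}

\bibitem{ACIM99}
D.~Aingworth, C.~Chekuri, P.~Indyk, and R.~Motwani.
Fast estimation of diameter and shortest paths (without matrix multiplication).
{\em SIAM J. Comput.}, 28(4), 1999.

\bibitem{Duc}
G.~Ducoffe.
Faster approximation algorithms for computing shortest cycles on weighted graphs.
{\em SIAM J. Discrete Math.}, 35(2):953--969, 2021. Also in {\em ICALP}, 2019.
Statement numbers refer to the preprint arXiv:1810.10229 of October 2018.

\bibitem{ItR78}
A.~Itai and M.~Rodeh.
Finding a minimum circuit in a graph.
{\em SIAM J. Comput.}, 7(4), 1978.

\bibitem{Joh74}
D.~S. Johnson.
Approximation algorithms for combinatorial problems.
{\em J. Comput. Syst. Sci.}, 9(3), 1974.

\bibitem{Kad26}
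A.~Kadria.
Deterministic girth approximation in weighted undirected graphs.
arXiv:2610.13452, 2026.

\bibitem{KRSVZ22}
A.~Kadria, L.~Roditty, A.~Sidford, V.~Vassilevska~Williams, and U.~Zwick.
Algorithmic trade-offs for girth approximation in undirected graphs.
In {\em SODA}, 2022.

\bibitem{KRSVZ23}
A.~Kadria, L.~Roditty, A.~Sidford, V.~Vassilevska~Williams, and U.~Zwick.
Improved girth approximation in weighted undirected graphs.
In {\em SODA}, 2023. arXiv:2507.13869.

\bibitem{KRV26}
A.~Kadria, L.~Roditty, and V.~Vassilevska~Williams.
Tighter bounds for weighted and unweighted shortest cycle approximation.
In {\em ESA}, 2026. arXiv:2607.00938.

\bibitem{LiL09}
A.~Lingas and E.-M. Lundell.
Efficient approximation algorithms for shortest cycles in undirected graphs.
{\em Inf. Process. Lett.}, 109(10), 2009.

\bibitem{Lov75}
L.~Lov\'asz.
On the ratio of optimal integral and fractional covers.
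{\em Discrete Math.}, 13(4), 1975.

\bibitem{RoT13}
L.~Roditty and R.~Tov.
Approximating the girth.
{\em ACM Trans. Algorithms}, 9(2), 2013.

\bibitem{RoV12}
L.~Roditty and V.~Vassilevska~Williams.
Subquadratic time approximation algorithms for the girth.
In {\em SODA}, 2012.

\bibitem{Spi73}
P.~M. Spira.
A new algorithm for finding all shortest paths in a graph of positive arcs in average time
$O(n^2\log^2 n)$.
{\em SIAM J. Comput.}, 2(1), 1973.

\bibitem{ThZ05}
M.~Thorup and U.~Zwick.
Approximate distance oracles.
{\em J. ACM}, 52(1), 2005.

\bibitem{WiW10}
V.~Vassilevska~Williams and R.~Williams.
Subcubic equivalences between path, matrix and triangle problems.
In {\em FOCS}, 2010.

\bibitem{Yan25}
S.~Yan.
Lossless derandomization for undirected single-source shortest paths and approximate distance oracles.
arXiv:2510.12598, 2025.

\end{thebibliography}

\end{document}
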